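\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\R}{\mathbb R}

\title{\textbf{Curvature-independent Heisenberg-type lower bounds on spacelike hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle confined to a geodesic ball of radius $r$ on a spacelike hypersurface is known to satisfy $\sigma_p r\ge\pi\hbar/2$ if all the concentric geodesic spheres are mean-convex. Here $\sigma_p$ is the spread of the DeWitt momenta after a geometric correction has been added to the variance. We show that the uncorrected spread $s_p$, which is the one a measurement records, obeys sharp bounds with no convexity or curvature hypothesis. In the symmetric or Gram--Schmidt frame of any chart, a state confined to a region of proper volume $|\Omega|$ in $n$ dimensions has a momentum covariance matrix $\Gamma$ with
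$|\Omega|\sqrt{\det\Gamma}\ge(\sqrt n\,\hbar/2)^n|S^n|$.
The closed universe is extremal. This is the endpoint of a family of sharp entropic relations whose extremal geometries are the three space forms. In the normal frame of any geodesic ball below the injectivity radius we obtain $s_p r>\pi\hbar/2$. In three dimensions the constant doubles if the Ricci curvature is nonnegative, and also for centered balls in spherically symmetric maximal slices with nonnegative energy density. For $\sigma_p$ itself we remove the convexity hypothesis by proving the sharp bound $\sigma_p r\ge2\hbar\arctan Q^{-1/2}$, where $Q$ measures the focusing of radial geodesics. The known result is the case $Q=1$.
\end{abstract}

\paragraph{Keywords.} Heisenberg-type inequality; spacelike hypersurfaces; DeWitt momenta; optimal transport; spectral geometry.

\section{Introduction}

Kennard's inequality \cite{Kennard} compares the position and momentum spreads of a given state. The single-slit experiment leads to a different statement, in which the position uncertainty belongs to the apparatus. A slit of width $\Delta x$ prepares a state that vanishes outside an interval, and the momentum spread of this state is at least $\pi\hbar/\Delta x$ \cite{SH}. In general relativity the interval becomes a region $\Omega$ of a spacelike hypersurface $(\Sigma,h)$. The question is then how much of the slit inequality survives when the metric inside $\Omega$ is unknown.

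Sch\"urmann \cite{S25} studied this question for the DeWitt momenta $P_a$ of an orthonormal frame. He adds the expectation of a geometric potential to their variance and shows that the resulting standard deviation satisfies $\sigma_p\ge\hbar\sqrt{\lambda_1}$, where $\lambda_1$ is the first Dirichlet eigenvalue of the Laplace--Beltrami operator. On a geodesic ball of radius $r$ he deduces
\begin{equation}\label{eq:old}
\sigma_p\,r\ \ge\ \frac{\pi\hbar}{2}\qquad\text{provided that }\Delta_h\rho\ge0\text{ throughout the ball},
\end{equation}
where $\rho$ is the distance from the center.

Other estimates also require control of the interior. Exact values are available in constant curvature \cite{S18}, and expansions are available for small balls \cite{DW,PW}. Kasue's comparison \cite{Kasue}, recently evaluated and shown to be optimal for positive Ricci curvature in \cite{S26}, assumes a Ricci lower bound and a bound on the boundary mean curvature. Croke's estimate \cite{Croke} needs a bound on the length of every geodesic in the region. For Kennard-type relations built on the Dirichlet energy, the validity of the Euclidean constant depends on the curvature \cite{Kristaly}.

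Two limitations of \eqref{eq:old} motivate the present work. First, its hypothesis excludes a ball in which the geodesic spheres shrink towards a throat, as they do in a black-hole interior. Second, $\sigma_p$ is not the spread of the outcomes obtained by measuring the $P_a$. We call that spread $s_p$. No lower bound on $s_p$ for general metrics is given in \cite{S25}, and its dependence on the frame is described in \cite{SEUP} as an obstacle to a universal bound.

We show that universal bounds on $s_p$ exist in the standard vielbein gauges. For every metric, every bounded region and the symmetric or Gram--Schmidt frame of every chart, Theorem~\ref{thm:main} gives
\[
s_p\,|\Omega|^{1/n}\ \ge\ \frac n2\,|S^n|^{1/n}\,\hbar ,
\]
where $|S^n|$ is the volume of the unit $n$-sphere. For $n=1$ this is the slit inequality. The theorem also bounds the determinant of the momentum covariance, and it allows $|\Omega|$ to be replaced by an entropic volume. All its constants are optimal. On geodesic balls, Theorem~\ref{thm:radius} gives
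\[
s_p\,r\ >\ \frac{\pi\hbar}{2}
\]
without the hypothesis in \eqref{eq:old}. In three dimensions it gives $s_pr\ge\pi\hbar$ when the Ricci curvature is nonnegative.

The quantities $s_p$ and $\sigma_p$ differ, and neither dominates the other. We therefore also improve \eqref{eq:old} for $\sigma_p$ itself. Theorem~\ref{thm:Q} states that
\[
\sigma_p\,r\ \ge\ 2\hbar\arctan Q^{-1/2}
\]
on every ball below the injectivity radius. Here $Q\ge1$ is the largest factor by which the area element decreases along a radial geodesic, and $Q=1$ is exactly the hypothesis of \eqref{eq:old}. The bound is optimal for each $Q$, even among slices of positive scalar curvature. Thus no positive bound on $\sigma_pr$ can hold for all metrics.

The proof of Theorem~\ref{thm:main} inserts an optimal transport map into the canonical commutator. It follows the transport method for Sobolev inequalities of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The pairing of such a map with a positive symmetric tensor field is due to Serre \cite{Serre}; related Sobolev and logarithmic Sobolev inequalities for tensor fields appear in \cite{Pham,Wang}. The additional observation here is that a vielbein in symmetric gauge is such a field and that its determinant converts coordinate volume into proper volume. All reference to the metric then cancels. Our reference densities are the generalized Gaussians of \cite{LYZ}, and the flat Shannon case is Stam's inequality \cite{Stam}. The constant $\frac n2|S^n|^{1/n}$ also occurs in the Dirac eigenvalue estimates of Hijazi and B\"ar \cite{Hijazi,Baer} for the conformal class of the round sphere. Our bound has no restriction on the conformal class. The arctangent in Theorem~\ref{thm:Q} comes from a one-dimensional problem of the type solved by Piccinini and Spagnolo \cite{PS} for bounded weights.

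\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:setting} defines the two variances and the admissible frames. Section~\ref{sec:main} proves the volume and entropy bounds. Subsections~\ref{sub:radius} and~\ref{sub:Q} treat geodesic balls. Section~\ref{sec:examples} contains applications and the examples showing that the radius bounds are optimal. Section~\ref{sec:discussion} discusses the scope of the results, and Appendix~\ref{app} proves optimality in Theorem~\ref{thm:main}.

\section{Geometric setting}\label{sec:setting}

Let $(\Sigma,h)$ be a smooth spacelike hypersurface of dimension $n$, with volume element $d\mu_h$. Only the induced metric enters the theorems.

\begin{assumption}[Strict localization]\label{ass}
The open set $\Omega\subset\Sigma$ has compact closure, and $\{X_a\}_{a=1}^n$ is a smooth orthonormal frame on a neighborhood of $\overline\Omega$. The state $\psi$ lies in $H^1_0(\Omega)$ and has $\|\psi\|_{L^2}=1$.
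\end{assumption}

We write $|\Omega|=\mu_h(\Omega)$ and $\nu=|\psi|^2$. For a function $F$ we put $\langle F\rangle=\int_{\{\nu>0\}}F\nu\,d\mu_h$.

\subsection{Momentum operators and the two variances}

With $f_a=\operatorname{div}_hX_a$, the DeWitt momenta \cite{DeWitt} are
\begin{equation}\label{eq:P}
P_a=-i\hbar\Bigl(X_a+\tfrac12f_a\Bigr).
\end{equation}
If $X_a$ is cut off outside a neighborhood of $\overline\Omega$, its flow is complete and $P_a$ has a self-adjoint realization on $L^2(\Sigma)$. The mean and variance of $P_a$ in the state $\psi$ do not depend on the cutoff. Define
\[
\pi_a=(P_a-\langle\psi,P_a\psi\rangle)\psi,\qquad
\Gamma_{ab}=\operatorname{Re}\langle\pi_a,\pi_b\rangle_{L^2},\qquad
s_p^2=\tr\Gamma .
\]
Thus $\Gamma$ is the covariance matrix and $s_p^2$ is the sum of the variances of the $P_a$. In \cite{S25}, $s_p^2$ is called the naive variance, and the geometric variance is
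\begin{equation}\label{eq:sigma}
\sigma_p^2=s_p^2+\hbar^2\langle V\rangle,\qquad
V=\sum_a\Bigl(\tfrac12X_af_a+\tfrac14f_a^2\Bigr).
\end{equation}
On a geodesic ball $B$, Theorem~3.1 of \cite{S25} gives $\sigma_p\ge\hbar\sqrt{\lambda_1(B)}$, with equality for the real Dirichlet ground state.

Our bounds on $s_p$ all start from the following form of Robertson's inequality.

\begin{lemma}[Commutator estimate]\label{lem:comm}
Let $W=(W^1,\dots,W^n)$ be real and smooth near $\overline\Omega$. For every constant, real, symmetric, positive definite matrix $A$,
\begin{equation}\label{eq:comm}
\Bigl\langle\sum_aX_aW^a\Bigr\rangle\ \le\ \frac2\hbar\,\sqrt{\tr(A\Gamma A)}\;\bigl\langle|A^{-1}W|^2\bigr\rangle^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\Omega)$, and by density for $\psi\in H^1_0(\Omega)$, the divergence theorem gives
\[
\langle X_aW^a\rangle=-2\operatorname{Re}\int W^a\,\overline\psi\,\bigl(X_a\psi+\tfrac12f_a\psi\bigr)\,d\mu_h
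=\frac2\hbar\operatorname{Im}\int W^a\,\overline\psi\,\pi_a\,d\mu_h .
\]
Subtracting the real mean of $P_a$ does not change the imaginary part. Now write $\sum_aW^a\pi_a=\sum_a(A^{-1}W)^a(A\pi)_a$ and apply the Cauchy--Schwarz inequality, using $\sum_a\|(A\pi)_a\|_{L^2}^2=\tr(A\Gamma A)$.
\end{proof}

\subsection{Admissible frames}

\begin{definition}[Admissible frame]\label{def:adm}
The frame is \emph{admissible} if there is a smooth map $x=(x^1,\dots,x^n)$ from a neighborhood of $\overline\Omega$ to $\R^n$ such that the matrix
\[
E_{ab}=X_ax^b
\]
is either symmetric and positive definite everywhere, or lower triangular with positive diagonal everywhere.
\end{definition}

Such a map is a local diffeomorphism; it need not be injective. In the local coordinates that it defines,
\begin{equation}\label{eq:vol}
[x^b,P_a]=i\hbar E_{ab},\qquad (h^{ab})=E^{\mathsf T}E,\qquad d\mu_h=\frac{d^nx}{\det E}.
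\end{equation}

Every chart supplies both kinds of frame, whatever the metric. The \emph{symmetric gauge} is $E=(h^{ab})^{1/2}$. The triangular gauge results from applying the Gram--Schmidt process to $\partial_1,\dots,\partial_n$. Moreover, every connected, noncompact, orientable three-manifold is parallelizable and hence admits a local diffeomorphism to $\R^3$ \cite{Hirsch}. Admissible frames therefore exist on every bounded region of such a slice, regardless of its topology.

On a geodesic ball $B_\Sigma(p,r)$ with $r<\operatorname{inj}_\Sigma(p)$, we call the symmetric frame of Riemann normal coordinates the \emph{normal frame}. It is determined by $h$ and $p$ up to a constant orthogonal transformation, which does not change $s_p$ or $\det\Gamma$.

\section{A curvature-independent Heisenberg-type lower bound}\label{sec:main}

The volume effectively occupied by a state is measured by the exponential of its R\'enyi entropy,
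\[
\Vol_\alpha(\nu)=\Bigl(\int_{\{\nu>0\}}\nu^\alpha\,d\mu_h\Bigr)^{1/(1-\alpha)}\quad(\alpha\ne1),
\qquad
\Vol_1(\nu)=e^{-\langle\log\nu\rangle}.
\]
In particular, $\Vol_0(\nu)\le|\Omega|$. We use the same notation for a probability density $G$ on $\R^n$ with Lebesgue measure, and set $M(G)=\int|y|^2G\,dy$.

For $0\le\alpha<1+1/n$ with $\alpha\ne1$, define
\[
m=\frac1{1-\alpha},\qquad \eta=\operatorname{sign}m,\qquad \beta=1-\frac1{m+n},
\]
and let $G_\alpha$ be the probability density proportional to $(1+\eta|y|^2)_+^{-(m+n)}$. Note that $m\ge1$ if $\alpha<1$, and $m<-n$ if $\alpha>1$. For $\alpha=1$, let $\beta=1$ and let $G_1$ be the standard Gaussian. In all cases $M(G_\alpha)$ and $\Vol_\beta(G_\alpha)$ are finite. Put
\begin{equation}\label{eq:c}
c_{n,\alpha}=\Bigl(\frac{n}{4M(G_\alpha)}\Bigr)^{n/2}\Vol_\beta(G_\alpha).
\end{equation}

\begin{theorem}[Curvature-independent lower bound]\label{thm:main}
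Let Assumption~\ref{ass} hold with an admissible frame. Then
\begin{equation}\label{eq:main}
|\Omega|\,\sqrt{\det\Gamma}\ \ge\ \Bigl(\frac{\sqrt n\,\hbar}{2}\Bigr)^{n}|S^n|,
\qquad
s_p\,|\Omega|^{1/n}\ \ge\ \frac n2\,|S^n|^{1/n}\,\hbar .
\end{equation}
More generally, for $0\le\alpha<1+1/n$,
\begin{equation}\label{eq:renyi}
\Vol_\alpha(\nu)\,\sqrt{\det\Gamma}\ \ge\ c_{n,\alpha}\,\hbar^n ,
\end{equation}
where $c_{n,0}=(n/4)^{n/2}|S^n|$ and $c_{n,1}=(\pi e/2)^{n/2}$. All constants are optimal. They are approached on geodesic balls in the round sphere for $\alpha<1$, in Euclidean space for $\alpha=1$, and in hyperbolic space for $\alpha>1$.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of coordinates.}
Let $E^{\rm s}=(E+E^{\mathsf T})/2$ and fix $\kappa\in(0,1)$. We may choose $x$ so that
\begin{equation}\label{eq:kappa}
E^{\rm s}>0\quad\text{and}\quad\det E^{\rm s}\ge\kappa\det E>0\quad\text{on }\overline\Omega .
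\end{equation}
This is immediate in the symmetric case. In the triangular case, replace $x$ by $Dx$ with $D=\operatorname{diag}(t,t^2,\dots,t^n)$. This leaves the frame unchanged and replaces $E$ by $ED$. The matrix $D^{-1/2}(ED)D^{-1/2}$ has entries $E_{ab}\,t^{(b-a)/2}$, so it converges uniformly on $\overline\Omega$ to the diagonal part of $E$ as $t\to\infty$. Both conditions in \eqref{eq:kappa} are invariant under congruence, and therefore hold for large $t$. (A similar rescaling relates the Knothe and Brenier maps \cite{CGS}.)

\medskip\noindent
\emph{Step 2: the transport map.}
By \eqref{eq:vol}, the image of $\nu\,d\mu_h$ under $x$ has the compactly supported density
\[
\varrho(\xi)=\sum_{q\in\Omega,\ x(q)=\xi}\frac{\nu(q)}{\det E(q)} .
\]
In particular, $\varrho\circ x\ge\nu/\det E$ almost everywhere. Let $G$ be the normalized restriction of $G_\alpha$ to a large ball about the origin. For $\delta>0$ set
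\[
A=(\Gamma+\delta I)^{-1/2},\qquad \widetilde G(y)=\frac{G(A^{-1}y)}{\det A}.
\]
Then $\tr(A\Gamma A)\le n$ and $\Vol_\beta(\widetilde G)=\det A\,\Vol_\beta(G)$.

We use the theorem of Brenier and McCann \cite{Brenier,McCann} in the following form. For compactly supported probability densities $\varrho$ and $\widetilde G$, there is a Lipschitz convex function $\Phi$ on $\R^n$ whose gradient maps $\varrho\,d\xi$ to $\widetilde G\,dy$. At $\varrho$-almost every point, $\Phi$ has a second-order Taylor expansion, and
\[
\varrho=\widetilde G(\nabla\Phi)\det D^2\Phi .
\]

Put $T=\nabla\Phi\circ x$, $g=\widetilde G(T)$ and $Z=(\nu/g)^{1/n}$. Under the Born measure $T$ has density $\widetilde G$. Hence, almost everywhere with respect to that measure, $g>0$ and
\begin{equation}\label{eq:det}
\det E^{\rm s}\,\det(D^2\Phi\circ x)\ \ge\ \kappa\det E\;\frac{\varrho\circ x}{g}\ \ge\ \kappa Z^n .
\end{equation}
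Also $\langle|A^{-1}T|^2\rangle=M(G)$.

\medskip\noindent
\emph{Step 3: the commutator.}
Let $\Phi_\epsilon$ be a standard mollification of $\Phi$. It is smooth and convex, and its gradient is bounded uniformly in $\epsilon$. Wherever $\Phi$ has a second-order expansion, inserting that expansion in the convolution shows that $\nabla\Phi_\epsilon\to\nabla\Phi$ and $D^2\Phi_\epsilon\to D^2\Phi$.

Take $W=\nabla\Phi_\epsilon\circ x$. The Hessian is symmetric and positive semidefinite, so the arithmetic--geometric mean inequality gives
\[
\sum_aX_aW^a=\sum_{a,b}E_{ab}\,\partial_a\partial_b\Phi_\epsilon
=\tr(E^{\rm s}D^2\Phi_\epsilon)\ \ge\ n\bigl(\det E^{\rm s}\det D^2\Phi_\epsilon\bigr)^{1/n}.
\]
Insert this into \eqref{eq:comm} and let $\epsilon\to0$. We use Fatou's lemma and \eqref{eq:det} on the left, and dominated convergence on the right. The result is
\begin{equation}\label{eq:Zupper}
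n\,\kappa^{1/n}\langle Z\rangle\ \le\ \frac2\hbar\sqrt{n\,M(G)} .
\end{equation}

\noindent
\emph{Step 4: the volume.}
We claim that
\begin{equation}\label{eq:Zlower}
\Vol_\beta(\widetilde G)\ \le\ \langle Z\rangle^n\,\Vol_\alpha(\nu).
\end{equation}
For $\alpha\ne1$ we have $\Vol_\alpha(\nu)=\langle\nu^{-1/m}\rangle^m$ and $\Vol_\beta(\widetilde G)=\langle g^{-1/(m+n)}\rangle^{m+n}$. If $\alpha<1$, H\"older's inequality gives
\[
\bigl\langle g^{-\frac1{m+n}}\bigr\rangle
=\bigl\langle Z^{\frac n{m+n}}\,\nu^{-\frac1{m+n}}\bigr\rangle
\le\langle Z\rangle^{\frac n{m+n}}\,\bigl\langle\nu^{-\frac1m}\bigr\rangle^{\frac m{m+n}} .
\]
Raising this to the power $m+n$ proves the claim. If $\alpha>1$, put $l=-m>n$. Then
\[
\bigl\langle\nu^{\frac1l}\bigr\rangle
=\bigl\langle Z^{\frac nl}\,g^{\frac1l}\bigr\rangle
\le\langle Z\rangle^{\frac nl}\,\bigl\langle g^{\frac1{l-n}}\bigr\rangle^{\frac{l-n}l},
\]
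and we raise this to the power $l$. If $\alpha=1$, the claim is Jensen's inequality $n\log\langle Z\rangle\ge\langle\log\nu\rangle-\langle\log g\rangle$. Here $\log g$ is bounded, and $\langle\log\nu\rangle>-\infty$ because $|\Omega|<\infty$.

Combining \eqref{eq:Zupper} and \eqref{eq:Zlower} yields
\[
\Vol_\alpha(\nu)\sqrt{\det(\Gamma+\delta I)}\ \ge\ \kappa\,\hbar^n\Bigl(\frac n{4M(G)}\Bigr)^{n/2}\Vol_\beta(G).
\]
Letting $\delta\to0$ and $\kappa\to1$, and removing the truncation of $G_\alpha$, proves \eqref{eq:renyi}.

\medskip\noindent
\emph{Step 5: the constants.}
Let $I_k=\int_{\R^n}(1+|y|^2)^{-k}dy$. Stereographic projection gives $I_n=2^{-n}|S^n|$, and inversion in the unit sphere gives $I_{n+1}=I_n/2$. Hence
\[
M(G_0)=\frac{I_n-I_{n+1}}{I_{n+1}}=1,\qquad
\Vol_{n/(n+1)}(G_0)=\frac{I_n^{\,n+1}}{I_{n+1}^{\,n}}=|S^n| .
\]
This determines $c_{n,0}$. For the Gaussian, $M(G_1)=n$ and $\Vol_1(G_1)=(2\pi e)^{n/2}$, which determines $c_{n,1}$. The inequalities \eqref{eq:main} follow from $\Vol_0(\nu)\le|\Omega|$ and $s_p^2\ge n(\det\Gamma)^{1/n}$. Optimality is proved in Appendix~\ref{app}.
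\end{proof}

\begin{remark}[Three dimensions]
Hadamard's inequality turns \eqref{eq:main} into a bound on the phase-space cell. If $\Delta P_a=\sqrt{\Gamma_{aa}}$, then
\[
\Delta P_1\,\Delta P_2\,\Delta P_3\;|\Omega|\ \ge\ \frac{3\sqrt3\,\pi^2}{4}\,\hbar^3 .
\]
The second inequality in \eqref{eq:main} reads $s_p|\Omega|^{1/3}\ge\frac32(2\pi^2)^{1/3}\hbar\approx4.05\,\hbar$. For Cartesian momenta in flat space, the Faber--Krahn constant is $\pi(4\pi/3)^{1/3}\approx5.06$. Arbitrary curvature can therefore lower the flat threshold by only about one fifth.
\end{remark}

\begin{remark}[States with tails]
Inequality \eqref{eq:renyi} does not refer to the size of $\Omega$. For $\alpha>0$ it therefore remains informative for a narrow wave packet with small tails that extend over a much larger region.
\end{remark}

\subsection{Radius bound without mean-convexity}\label{sub:radius}

Let $n\ge2$ and $B=B_\Sigma(p,r)$ with $r<\operatorname{inj}_\Sigma(p)$. In geodesic polar coordinates we write $d\mu_h=J(\rho,\theta)\,d\rho\,d\theta$, so that $\Delta_h\rho=\partial_\rho\log J$. Let $j_n$ be the first positive zero of the Bessel function of order $n/2-1$. In particular, $j_3=\pi$.

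\begin{theorem}[Unconditional radius bound]\label{thm:radius}
Let Assumption~\ref{ass} hold with $\Omega=B$ and the normal frame.
\begin{enumerate}
\item[(i)] For every metric, $s_p\,r>\pi\hbar/2$. The constant is optimal.
\item[(ii)] If $J\le\rho^{n-1}$ on $B$, then $s_p\,r\ge j_n\hbar$. This applies in particular if $\operatorname{Ric}(\partial_\rho,\partial_\rho)\ge0$ on $B$. Equality holds for the ground state of the Euclidean ball.
\end{enumerate}
\end{theorem}

\begin{proof}
In normal coordinates the Gauss lemma reads $\sum_bh^{ab}x^b=x^a$. Hence $Ex=x$ and $X_a\rho=x^a/\rho$. The other $n-1$ eigenvalues of $E$ are positive, and their product is $\det E=\rho^{n-1}/J$. Therefore
\begin{equation}\label{eq:gamma}
\gamma:=\frac{\tr E-1}{\rho}\ \ge\ (n-1)\,J^{-1/(n-1)}\ >\ 0 .
\end{equation}
Let $w$ be a smooth odd function on a neighborhood of $[-r,r]$, and put $W^a=w(\rho)x^a/\rho$. Then $\sum_aX_aW^a=w'+\gamma w$. Lemma~\ref{lem:comm} with $A=I$, together with $2uv\le u^2+v^2$, gives
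\begin{equation}\label{eq:riccati}
s_p^2\ \ge\ \hbar^2\,\langle w'+\gamma w-w^2\rangle .
\end{equation}

For (i), take $w=k\tan k\rho$ with $0<k<\pi/(2r)$. Then $s_p^2\ge\hbar^2(k^2+\langle\gamma w\rangle)$. The last expectation is positive and increases with $k$, so the limit $k\uparrow\pi/(2r)$ gives the strict inequality. Optimality is shown in Example~\ref{ex:wide}.

For (ii), \eqref{eq:gamma} gives $\gamma\ge(n-1)/\rho$. Let $0<k<j_n/r$, and let $u$ be the regular solution of
\[
u''+\frac{n-1}\rho\,u'+k^2u=0,\qquad u(0)=1 .
\]
It is even, and it is positive and decreasing on $[0,r]$. Thus $w=-u'/u\ge0$ there, and $w'+(n-1)w/\rho-w^2=k^2$. Now \eqref{eq:riccati} gives $s_p\ge\hbar k$, and we let $k\uparrow j_n/r$. Bishop's comparison theorem \cite{Chavel} gives $J\le\rho^{n-1}$ when the radial Ricci curvature is nonnegative. On the Euclidean ball the normal frame is Cartesian and $\lambda_1=j_n^2/r^2$.
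\end{proof}

\begin{remark}
The estimate \eqref{eq:old} needs $J$ to be nondecreasing. In \eqref{eq:riccati} the term $\Delta_h\rho$ has been replaced by $\gamma$, which is always positive. The two variances also respond to curvature in opposite ways. If $\operatorname{Ric}\ge0$, Cheng's theorem \cite{Chavel} shows that the least value of $\sigma_pr$ is at most $j_n\hbar$, whereas the least value of $s_pr$ is at least $j_n\hbar$.
\end{remark}

\subsection{Sharp bound for the geometric variance}\label{sub:Q}

We now turn to $\sigma_p$, for which any orthonormal frame may be used. Define the \emph{focusing ratio} of $B$ by
\[
Q=\sup_{\theta}\ \sup_{0<s\le t\le r}\frac{J(s,\theta)}{J(t,\theta)} .
\]
It is finite, because $J/\rho^{n-1}$ is bounded above and away from zero. We have $Q=1$ exactly when $\Delta_h\rho\ge0$ on $B\setminus\{p\}$. In general, $\log Q\le\sup_\theta\int_0^r\max\{-\Delta_h\rho,0\}\,d\rho$.

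\begin{theorem}[Focusing bound]\label{thm:Q}
Let Assumption~\ref{ass} hold with $\Omega=B$ and $r<\operatorname{inj}_\Sigma(p)$. Then
\begin{equation}\label{eq:Q}
\sigma_p\,r\ \ge\ \hbar\,r\sqrt{\lambda_1(B)}\ \ge\ 2\hbar\arctan Q^{-1/2}.
\end{equation}
For $n=3$ the constant is optimal for every $Q\ge1$, even among spherically symmetric balls with positive scalar curvature and totally geodesic boundary.
\end{theorem}

\begin{proof}
The first inequality is \cite[Theorem~3.1]{S25}. For the second, fix $0<k<(2/r)\arctan Q^{-1/2}$ and solve
\[
y'=\max\{k^2+y^2,\ k^2/Q+Qy^2\},\qquad y(0)=0 .
\]
The two branches meet at $y=k/\sqrt Q$. The solution therefore exists up to the time
\[
\int_0^{k/\sqrt Q}\frac{dy}{k^2+y^2}+\int_{k/\sqrt Q}^\infty\frac{dy}{k^2/Q+Qy^2}
=\frac2k\arctan Q^{-1/2}\ >\ r .
\]
The function $\omega\mapsto k^2\omega+y^2/\omega$ is convex, so
\begin{equation}\label{eq:yomega}
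y'\ \ge\ k^2\omega+y^2/\omega\qquad\text{for all }\omega\in[1/Q,1].
\end{equation}

Fix $\theta$ and set $N(t)=\max_{s\le t}J(s,\theta)$. This function is Lipschitz and nondecreasing, and $\omega=J/N$ takes values in $[1/Q,1]$. Let $v$ be the restriction to this ray of a real function in $C_c^\infty(B)$. Then $Nyv^2$ vanishes at $0$ and at $r$. Using $N'y\ge0$, \eqref{eq:yomega}, and $2yvv'\ge-\omega v'^2-y^2v^2/\omega$, we obtain
\[
0=\int_0^r(Nyv^2)'\,d\rho\ \ge\ \int_0^rN\,(y'v^2+2yvv')\,d\rho\ \ge\ \int_0^rJ\,(k^2v^2-v'^2)\,d\rho .
\]
Integration over $\theta$ gives $\lambda_1(B)\ge k^2$. Letting $k$ increase to its limit proves \eqref{eq:Q}. Optimality is shown in Example~\ref{ex:neck}.
\end{proof}

\begin{remark}[Boundary convexity is not enough]
In \cite{S25} the hypothesis of \eqref{eq:old} is identified with weak mean-convexity of $\partial B$. The two conditions agree if $\operatorname{Ric}\ge0$, since $\Delta_h\rho$ then decreases along radial geodesics. They do not agree in general. The optimality statement above, with $Q\to\infty$, shows that $\sigma_pr$ can be arbitrarily small on balls with totally geodesic boundary and positive scalar curvature.
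\end{remark}

\section{Examples and applications}\label{sec:examples}

Several examples use a spherically symmetric metric $h=d\rho^2+R(\rho)^2g_{S^{n-1}}$ and a ball centered at $\rho=0$. In this case $J=R^{n-1}$ and $\gamma=(n-1)/R$. For $n=3$,
\begin{equation}\label{eq:scal}
\Scal=\frac{2(1-R'^2)}{R^2}-\frac{4R''}{R}.
\end{equation}

\begin{example}[The closed universe and the role of the frame]\label{ex:sphere}
On the unit three-sphere, a ball of radius $r$ has $\lambda_1=\pi^2/r^2-1$ \cite{S18}. The least value of $\sigma_p$ thus tends to zero as $r\to\pi$. In an admissible frame, Theorem~\ref{thm:main} gives $s_p\ge3\hbar/2$ for every $r<\pi$.

A left-invariant frame, however, is divergence-free, so that $V=0$ and $s_p=\sigma_p$. Some restriction on the frame is therefore necessary in Theorems~\ref{thm:main} and~\ref{thm:radius}.
\end{example}

\begin{example}[Maximal slices with nonnegative energy density]\label{ex:energy}
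On a maximal slice with nonnegative energy density and $\Lambda\ge0$, the Hamiltonian constraint gives $\Scal\ge0$. Let the slice be three-dimensional and spherically symmetric, with a regular center. Equation \eqref{eq:scal} gives the familiar identity for the Misner--Sharp mass,
\[
\bigl(R(1-R'^2)\bigr)'=\tfrac12R^2R'\,\Scal .
\]
Suppose that $R'(\rho_1)>1$. Since $R'(0)=1$, there is a last point $\rho_0<\rho_1$ with $R'(\rho_0)=1$. On $[\rho_0,\rho_1]$ the function $R(1-R'^2)$ starts at zero and is nondecreasing, which is a contradiction. Hence $R'\le1$ and $J\le\rho^2$. Theorem~\ref{thm:radius} gives
\[
s_p\,r\ \ge\ \pi\hbar
\]
for every centered ball in the normal frame. The ball may contain any number of throats and apparent horizons.
\end{example}

\begin{example}[A narrow neck: optimality in Theorem~\ref{thm:Q}]\label{ex:neck}
Let $n=3$ and fix $Q\ge1$. Choose a smooth, concave, nondecreasing function $\tau$ with $\tau(t)=\sin t$ near $0$ and $\tau$ constant for $t\ge2$. Let $\omega_\delta$ be smooth and nonincreasing, equal to $1$ for $\rho\le r/2-\delta$ and to $1/Q$ for $\rho\ge r/2+\delta$. For $2\epsilon<r/2-\delta$ put
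\[
R(\rho)=\epsilon\,\tau(\rho/\epsilon)\sqrt{\omega_\delta(\rho)} .
\]
The metric is smooth and has a pole at $\rho=0$. The ball of radius $r$ has focusing ratio $Q$ and totally geodesic boundary.

For $0<\rho\le2\epsilon$ we have $R''\le0$ and $0\le R'<1$, and at the center $\Scal=6/\epsilon^2$. For $\rho\ge2\epsilon$ and fixed $\delta$ we have $\Scal=2/R^2+O(1)$ as $\epsilon\to0$. Thus $\Scal>0$ for small $\epsilon$.

Let $k=(2/r)\arctan Q^{-1/2}$ and define
\[
v=\cos k\rho\quad(\rho\le r/2),\qquad v=\sqrt Q\,\sin k(r-\rho)\quad(\rho\ge r/2).
\]
Let $\omega_0$ be the step function equal to $1$ before $r/2$ and to $1/Q$ after it. Since $\tan(kr/2)=Q^{-1/2}$, both $v$ and $\omega_0v'$ are continuous. Integration by parts gives $\int_0^r\omega_0v'^2\,d\rho=k^2\int_0^r\omega_0v^2\,d\rho$.

As $\epsilon\to0$ and then $\delta\to0$, the weight $R^2/(\epsilon\tau(2))^2$ converges boundedly and almost everywhere to $\omega_0$. The Rayleigh quotient of $v$ therefore tends to $k^2$. By \eqref{eq:Q}, so does $\lambda_1(B)$. The real ground states then approach equality in \eqref{eq:Q}.
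\end{example}

\begin{example}[A wide collar: optimality in Theorem~\ref{thm:radius}(i)]\label{ex:wide}
Choose $R>0$ with $R=\rho$ near $0$ and $R\ge1/\delta$ on $[\delta,r]$. Use the normal frame and put $\theta^a=x^a/\rho$. Since $\partial_\rho=\sum_a\theta^aX_a$ and $\sum_aX_a\theta^a=\gamma$, we have $\sum_a\theta^af_a=J'/J-\gamma$.

For a real radial state the mean momentum vanishes. By symmetry, the vector $(P_a\psi)_a$ is parallel to $\theta$. Hence
\[
P_a\psi=-i\hbar\,\theta^a\Bigl(\psi'+\tfrac12\bigl(J'/J-\gamma\bigr)\psi\Bigr).
\]
Set $\Xi(\rho)=\exp(-\int_\rho^r\gamma)$ and $v=\cos(\pi\rho/2r)$, and take $\psi$ proportional to $\sqrt{\Xi/J}\,v$. This state is smooth at the center, because $\Xi/J$ is constant there. It satisfies
\[
s_p^2=\hbar^2\,\frac{\int_0^r\Xi\,v'^2\,d\rho}{\int_0^r\Xi\,v^2\,d\rho}.
\]
We have $\Xi\le1$ everywhere and $\Xi\ge e^{-(n-1)r\delta}$ on $[\delta,r]$. Thus $s_pr\to\pi\hbar/2$ as $\delta\to0$.
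\end{example}

\begin{example}[Deformed commutators]\label{ex:eup}
Consider an algebra $[x^b,P_a]=i\hbar E_{ab}(x)$ with commuting positions on a domain $U\subset\R^n$. Suppose that $E$ is smooth, symmetric and positive definite, and represent the algebra by \eqref{eq:P} with $(h^{ab})=E^2$. If $\mathcal V=\int_Ud^nx/\det E$ is finite, every state of compact support in $H^1(U)$ satisfies
\[
s_p\ \ge\ \frac{n\hbar}{2}\Bigl(\frac{|S^n|}{\mathcal V}\Bigr)^{1/n}.
\]
This covers the maximum-length model discussed in \cite{S25}. The quadratic model $E=(1+a|x|^2)I$ of \cite{SEUP}, with $a>0$, describes a round sphere, and its states approach equality. Among all these algebras with a given $\mathcal V$, it therefore has the smallest minimal momentum spread.
\end{example}

\section{Discussion and conclusion}\label{sec:discussion}

The two momentum variances behave differently under strong curvature. The geometric variance can be made arbitrarily small at fixed radius by placing the state behind a narrow neck. Theorem~\ref{thm:Q} gives the exact dependence on the focusing ratio and contains \eqref{eq:old} as the case without focusing.

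The measured variance in an admissible frame cannot be reduced in this way. It is bounded below by the proper volume of the region and by the entropy of the position distribution. In the normal frame it is also bounded below by the radius. These bounds have optimal constants and require no information about the curvature.

The results concern test particles on a fixed background, and the bounds on $s_p$ depend on a gauge condition that cannot be dropped (Example~\ref{ex:sphere}). We have not determined the largest class of frames for which they hold. In particular, the frame obtained by radial parallel transport agrees with the normal frame in spherical symmetry, but it is not covered in general. We also leave open whether $s_pr\ge\pi\hbar$ holds in the normal frame on three-dimensional slices of nonnegative scalar curvature without symmetry. Theorem~\ref{thm:radius} gives half of that value for all such slices.

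\appendix
\section{Optimality on the space forms}\label{app}

For $\alpha=1$, a Gaussian state in flat space with the Cartesian frame gives equality in \eqref{eq:renyi}. For $\alpha\ne1$, set
\[
Z=\tfrac12(1+\eta|y|^2),\qquad h=Z^{-2}|dy|^2,\qquad X_a=Z\,\partial_a\qquad\text{on }\{Z>0\}.
\]
This is the punctured unit sphere if $\eta=1$ and hyperbolic space if $\eta=-1$. The frame is admissible with $x=y$, and $f_a=-(n-1)\eta y_a$.

Let $\psi$ be the normalized multiple of $Z^{-m/2}$. Its Born measure is $G_\alpha\,dy$, and
\[
P_a\psi=\frac{i\hbar\eta}{2}\,(m+n-1)\,y_a\psi .
\]
Write $M=M(G_\alpha)$. Integrating the Euclidean divergence of $y\,Z^{1-m-n}$, whose boundary flux vanishes, gives $n\langle Z\rangle=\eta(m+n-1)M$. By rotational symmetry,
\begin{equation}\label{eq:Gamma}
\Gamma=\frac{\hbar^2(m+n-1)^2M}{4n}\,I=\frac{n\hbar^2\langle Z\rangle^2}{4M}\,I .
\end{equation}
Next, $\nu^{-1/m}=aZ$ and $G_\alpha^{-1/(m+n)}=bZ$ for positive constants $a$ and $b$. The relation $\nu=Z^nG_\alpha$ gives $a^m=b^{m+n}$. Hence
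\[
\Vol_\beta(G_\alpha)=(b\langle Z\rangle)^{m+n}=\langle Z\rangle^n(a\langle Z\rangle)^m=\langle Z\rangle^n\Vol_\alpha(\nu).
\]
Together with \eqref{eq:c} and \eqref{eq:Gamma}, this is equality in \eqref{eq:renyi}.

It remains to localize these states. Choose radial cutoffs $0\le\chi_L\le1$ of compact support that exhaust the space. Then
\[
P_a(\chi_L\psi)=\chi_LP_a\psi-i\hbar\,\psi\,X_a\chi_L .
\]
In Euclidean and hyperbolic space the cutoffs can be chosen with uniformly bounded gradients, so the last term tends to zero in $L^2$. On the sphere, take $\chi_L(y)=\chi(y/L)$ with $\chi=1$ on the unit ball. For $L\ge1$ we have $|X_a\chi_L|\le C|y|$, and $X_a\chi_L$ vanishes for $|y|\le L$. The last term again tends to zero, because $M<\infty$.

After normalization, the covariance matrices therefore converge to $\Gamma$. The volumes $\Vol_\alpha$ converge by dominated convergence, and the states are supported in geodesic balls. For $\alpha=0$ the volumes of these balls tend to $|S^n|$, and $\Gamma=(n\hbar^2/4)I$. Thus both constants in \eqref{eq:main} are optimal as well.

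\end{document}
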